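# An elementary proof of Simper's theorem on the local cohomology of powers of maximal minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be the ideal of maximal minors of a generic $m\times n$ matrix, with $m>n$, in characteristic zero. Simper proved that $H^{n^2-1}_{\mathfrak m}(R/I^t)$ is the quotient of $R$ by the generalized permanents of size $t-n+1$. We give a short proof that uses only textbook commutative algebra and one explicit family of second-order differential operators. We also recover Simper's generators for the dual Ext modules.

## 1. Introduction

Let $K$ be a field of characteristic zero, and let $X=(x_{ij})$ be an $m\times n$ matrix of indeterminates with $m>n\ge1$. Put $R=K[X]$ and $\mathfrak m=(x_{ij})$, and let $I$ be the ideal of $n\times n$ minors. The group $G=\mathrm{GL}_m\times \mathrm{GL}_n$ acts on $R$ by row and column operations.

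For $s\ge1$, let $P_s$ be the ideal generated by the $G$-orbit of $x_{11}^s$, that is, by the powers
$$\ell^s,\qquad \ell=\sum_{i,j}u_iv_jx_{ij},\quad u\in K^m,\ v\in K^n.$$
Expanding in $u$ and $v$ shows that $P_s$ is generated by the $s\times s$ permanents of $X$, with repeated rows and columns allowed. It is the ideal $I_{(s)}$ of [S]. For $s\le0$ put $P_s=R$.

**Theorem 1** (Simper [S, Theorem 5.1], for $K=\mathbb C$). *For every $t\geq 1$ there is an isomorphism of graded $R$-modules*
$$H^{n^2-1}_{\mathfrak m}(R/I^t)\cong R/P_{t-n+1}.$$
*In particular, this module is zero for $t<n$.*

### Previous work

Simper's proof combines three substantial inputs:

- the $G$-character of $\operatorname{Ext}^i_R(R/I^t,R)$ and the injectivity of its map to $H^i_I(R)$, which Raicu, Weyman and Witt [RWW] obtained using vector bundles on a Grassmannian and Bott's theorem;
- the isomorphism $H_I^{mn-n^2+1}(R)\cong H^{mn}_{\mathfrak m}(R)$ of Witt [W], see also [LSW];
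- Cauchy's formula and the description of $G$-stable ideals by De Concini, Eisenbud and Procesi [DEP].

Li and Perlman [LP] later determined the $R$-module structure of the Ext modules in all cohomological degrees. Their argument also rests on [RWW], [DEP] and Bott's theorem.

### What is new

The contribution of this note is the proof. It uses none of the inputs above. Nor does it use Schur functors, sheaf cohomology, standard monomials, or a resolution of $I^t$.

We write down an algebra $U$ of differential operators that preserves both $I^t$ and $P_{t-n+1}$, and hence acts on the local cohomology of $I^t$. Two quadratic identities in $U$ show that its finite-dimensional weight modules are direct sums of copies of $R/P_{t-n+1}$. The local cohomology module in question is of this kind, and a single Koszul cocycle counts the copies.

Sections 2–4 contain the whole proof. In Section 5 we deduce Simper's descriptions of the Ext modules. Witt's isomorphism and the top-degree case of the injectivity in [RWW] come out as consequences.

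The operators themselves are classical. They realize $R$ as a scalar generalized Verma module for $\mathfrak{sl}_{m+n}$; see [LS, FK, EH] for this module and its relation to determinantal ideals. The quadratic identities are of the type studied in [O]. The use of differential operators on local cohomology follows Lyubeznik [L]. No result of these papers is needed below.

### Standard facts

We use the Auslander–Buchsbaum formula, graded local duality, and the following facts about a nonzero finitely generated multigraded $R$-module $L$ (see [BH, Chapters 1 and 3]).

- The modules $H^i_{\mathfrak m}(L)$ are Artinian and are computed by the Čech complex on the variables.
- For $i\le\operatorname{depth}L$ there is a multigraded isomorphism $\operatorname{Soc}H^i_{\mathfrak m}(L)\cong\operatorname{Ext}^i_R(K,L)$, as one sees from a minimal injective resolution. Both sides are nonzero for $i=\operatorname{depth}L$.

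## 2. The operators

Fix $t\ge1$, and put
$$k=t-n,\qquad P=P_{k+1}.$$
Note that $k>-m$. Write $\partial_{ij}=\partial/\partial x_{ij}$ and define
$$A_{pq}=\sum_{j}x_{pj}\partial_{qj},\qquad B_{ab}=\sum_{i}x_{ia}\partial_{ib},\qquad D_{ij}=\sum_{p,b}x_{pb}\,\partial_{pj}\partial_{ib}-k\,\partial_{ij}.$$
Here $i,p,q$ index rows and $j,a,b$ index columns. Let $U$ be the subalgebra of the Weyl algebra generated by $R$ and all these operators.

The derivations $A_{pq}$ and $B_{ab}$ are the infinitesimal row and column operations. Since $K$ has characteristic zero, an ideal is $G$-stable if and only if it is stable under them. They satisfy $[B_{ab},B_{ba}]=B_{aa}-B_{bb}$.

Since $[\partial_{ib},B_{bj}]=\partial_{ij}$ and $t=k+n$, we can write $D_{ij}$ in two ways:
$$D_{ij}=\sum_b(B_{bj}-k\delta_{bj})\,\partial_{ib}=\sum_b\partial_{ib}\,(B_{bj}-t\delta_{bj}).\tag{1}$$
The first expression gives
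$$[D_{ij},x_{pa}]=\delta_{aj}A_{pi}+\delta_{pi}(B_{aj}-k\delta_{aj}).\tag{2}$$
Now multiply the first expression by $x_{ij}$ on the right, multiply the second by $x_{ij}$ on the left, and sum over $i$. This gives the two identities on which the proof rests:
$$\sum_iD_{ij}x_{ij}=(B_{jj}-k)(B_{jj}+m)+\sum_{b\ne j}B_{bj}B_{jb},\tag{3}$$
$$\sum_ix_{ij}D_{ij}=B_{jj}(B_{jj}-t)+\sum_{b\ne j}B_{jb}B_{bj}.\tag{4}$$
The definition of $D_{ij}$ is symmetric in rows and columns. So (4) has a row version, with $t=k+n$ replaced by $k+m$:
$$\sum_jx_{ij}D_{ij}=A_{ii}(A_{ii}-k-m)+\sum_{p\ne i}A_{ip}A_{pi}.\tag{4$'$}$$

Grade $R$ by $\mathbb Z^m\times\mathbb Z^n$, recording the degree in each row and each column. These degrees are the eigenvalues of the $A_{ii}$ and the $B_{jj}$.

Call a $U$-module $N$ a *weight module* if it has a $\mathbb Z^m\times\mathbb Z^n$-grading for which $A_{ii}$ acts as the $i$th row degree and $B_{jj}$ acts as the $j$th column degree. Submodules and quotients of weight modules are weight modules. The *total degree* is the eigenvalue of $\sum_iA_{ii}=\sum_jB_{jj}$, and $N_s$ denotes the part of total degree $s$.

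The operators shift degrees on $N$ as they do on $R$. Thus $D_{ij}$ lowers the degrees of row $i$ and column $j$ by one. For $a\neq b$, the operator $B_{ab}$ raises the degree of column $a$ by one and lowers that of column $b$ by one. The $A_{pq}$ act likewise on rows.

**Lemma 2.** *The ideals $I^t$ and $P$ are $U$-stable, and each $H^i_{\mathfrak m}(I^t)$, with its usual multigrading, is a weight module.*

*Proof.* Both ideals are $G$-stable. By (2), it is therefore enough to check that $D_{ij}$ sends a set of generators into the ideal.

On each maximal minor, $B_{ab}$ acts as the scalar $\delta_{ab}$. Hence
$$B_{ab}f=t\,\delta_{ab}f\qquad\text{for all } f\in(I^t)_{nt}.\tag{5}$$
So $D_{ij}$ kills the generators of $I^t$, by (1). For $P$ we may assume $k\ge0$, and then
$$D_{ij}\,\ell^{k+1}=(k+1)k\,u_iv_j\ell^{k}-k(k+1)\,u_iv_j\ell^k=0.$$

Next let $f$ be a monomial. We show, by induction on the order, that any differential operator $Q$ preserving $I^t$ also preserves $I^tR_f$. Given $h\in I^tR_f$, choose $s$ with $f^sh\in I^t$. Then
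$$f^sQh=Q(f^sh)-[Q,f^s]h.$$
The operator $[Q,f^s]$ preserves $I^t$ and has lower order, so $Qh\in I^tR_f$. Thus the Čech complex of $I^t$ on the variables is a complex of weight modules. ∎

## 3. Weight modules

**Lemma 3.** *Let $N$ be a weight module.*

(a) *If $N$ is Artinian over $R$, then all column degrees occurring in $N$ are at most $k$.*

(b) *If $N$ is finite-dimensional, then all row and column degrees occurring in $N$ are nonnegative.*

*Proof.* Assume $N\ne0$ and fix a column $j$.

(a) The parts of $N$ of $j$th column degree at least $s$ form a descending chain of $R$-submodules with zero intersection. Hence this degree attains a maximum $\beta$, say on $w\ne0$. By maximality, $w$ is killed by all $x_{ij}$ and by all $B_{jb}$ with $b\ne j$. So (3) gives $(\beta-k)(\beta+m)=0$, and therefore $\beta\le k$.

(b) Let $w\neq0$ have minimal $j$th column degree $\beta$. Then $w$ is killed by all $D_{ij}$ and by all $B_{bj}$ with $b\ne j$. So (4) gives $\beta(\beta-t)=0$, and therefore $\beta\ge0$. In the same way, (4′) shows that the minimal degree of a row is $0$ or $k+m$, and $k+m>0$. ∎

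**Proposition 4.** *Every finite-dimensional weight module $N$ is isomorphic, as a $U$-module, to a direct sum of copies of $R/P$.*

*Proof.* By Lemma 3, all column degrees in $N$ lie in $[0,k]$. If $k<0$, then $N=0$. Assume now that $k\ge0$.

*The ideal $P$ kills $N$.* The bounds on column degrees give $x_{11}^{k+1}N=0$. If $f\in R$ kills $N$, then so do $[A_{pq},f]=A_{pq}(f)$ and $[B_{ab},f]=B_{ab}(f)$. So the annihilator of $N$ is $G$-stable, and hence contains $P$.

*The $R$-module $N$ is generated by $N_0$.* The $B_{ab}$ act on $\overline N=N/\mathfrak mN$, and the operator (4) acts on it as zero. Suppose $\overline N_s\ne0$. Choose a nonzero multihomogeneous $w\in\overline N_s$, with column degrees $\beta_1,\dots,\beta_n$, such that $\beta_1$ is maximal. For $b\ne1$ we have $B_{1b}w=0$, and so $B_{1b}B_{b1}w=(\beta_1-\beta_b)w$. Now (4) with $j=1$ gives
$$0=\beta_1(\beta_1-t)+\sum_b(\beta_1-\beta_b)=\beta_1(\beta_1-k)-s.$$
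Since $0\le\beta_1\le k$ and $s\ge0$, we get $s=0$. The claim follows from Nakayama's lemma.

*There are no further relations.* By Lemma 3(b), each $w\in N_0$ has all row and column degrees equal to zero. So $A_{ii}$ and $B_{jj}$ kill $w$. The other $A_{pq}$ and $B_{ab}$, and all $D_{ij}$, also kill $w$, since otherwise they would produce a negative degree. The same operators kill $1\in R$. By the Leibniz rule and (2), the map $R\to N$, $f\mapsto fw$, is therefore $U$-linear.

We thus have a surjection of $U$-modules
$$(R/P)\otimes_KN_0\longrightarrow N$$
which is bijective in total degree zero. Its source is finite-dimensional, because $P$ contains every $x_{ij}^{k+1}$. Its kernel is therefore a finite-dimensional weight module that vanishes in total degree zero. We have just shown that such modules are generated in degree zero, so the kernel is zero. ∎

## 4. Proof of Theorem 1

Since $\operatorname{depth}R=mn>n^2$, we have
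$$H^{n^2-1}_{\mathfrak m}(R/I^t)\cong M:=H^{n^2}_{\mathfrak m}(I^t).$$
Let $W$ be a vector space with basis $e_{ij}$, where $\deg e_{ij}=-\deg x_{ij}$. The modules $\operatorname{Ext}^i_R(K,I^t)$ are the cohomology of the Koszul complex
$$C^i=I^t\otimes_K{\textstyle\bigwedge^i}W,\qquad\omega\mapsto\xi\wedge\omega,\qquad\xi=\sum_{p,j}x_{pj}e_{pj}.$$

**Step 1: $\operatorname{depth}I^t\ge n^2$.** Let $d=\operatorname{depth}I^t$. The nonzero module $\operatorname{Soc}H^d_{\mathfrak m}(I^t)\cong H^d(C)$ lives in total degrees at least $nt-d$, because $C^d$ does. By Lemmas 2 and 3(a), it lives in total degrees at most $nk=nt-n^2$. Hence $d\ge n^2$.

We may now apply the same two bounds in cohomological degree $n^2$. They give
$$M_{nk}=\operatorname{Soc}M\cong H^{n^2}(C).\tag{6}$$

**Step 2: $M$ is finite-dimensional.** By Step 1 and the Auslander–Buchsbaum formula,
$$\operatorname{pd}I^t\le n(m-n).$$
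After a variable $x_{ij}$ is inverted, row and column operations identify $I$ with the ideal of maximal minors of a generic $(m-1)\times(n-1)$ matrix, extended to a localization of a larger polynomial ring. (For $n=1$ this is the unit ideal.) The same bound for the smaller matrix gives
$$\operatorname{pd}\,(I^t)_{x_{ij}}\le(n-1)(m-n)<n(m-n).$$
So $\operatorname{Ext}_R^{n(m-n)}(I^t,R)$ is supported only at $\mathfrak m$ and has finite length. By local duality, so does $M$.

Proposition 4 now gives a multigraded isomorphism $M\cong(R/P)^{\oplus r}$ for some $r$. This proves the theorem for $t<n$. For $t\ge n$ it remains to show that $r=1$, and for this it suffices to find a one-dimensional multigraded component of $M$.

**Step 3: $r=1$.** Let $\Delta$ be the minor on the first $n$ rows, and let $\gamma$ be the multidegree of $\Delta^k$. Its total degree is $nk$, and $C^{n^2-1}$ vanishes in that degree. So by (6), $M_\gamma$ is isomorphic to the space of cocycles in $C^{n^2}$ of multidegree $\gamma$.

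Put
$$\xi_{ab}=\sum_ix_{ia}e_{ib},\qquad\Xi=\bigwedge_{b=1}^n\bigl(\xi_{1b}\wedge\dots\wedge\xi_{nb}\bigr).$$
The form $\Xi$ has multidegree zero, and its coefficients are products of $n$ maximal minors. The coefficient of $\varepsilon=\bigwedge_{b=1}^n(e_{1b}\wedge\dots\wedge e_{nb})$ is $\Delta^n$. In particular $\Xi\neq 0$, so the $\xi_{ab}$ are linearly independent over the fraction field of $R$. Since $\xi=\sum_a\xi_{aa}$, we have $\xi\wedge\Xi=0$. Thus $\Delta^k\Xi$ is a nonzero cocycle in $C^{n^2}$ of multidegree $\gamma$.

Let $\omega$ be any cocycle in $C^{n^2}$ of multidegree $\gamma$. Its coefficients lie in $(I^t)_{nt}$. Apply $B_{ab}$ to the coefficients of the equation $\xi\wedge\omega=0$. Since $B_{ab}\xi=\xi_{ab}$, and $B_{ab}\omega=t\delta_{ab}\omega$ by (5), we obtain
$$\xi_{ab}\wedge\omega=0\qquad\text{for all }a,b.$$
An $n^2$-form killed by $n^2$ independent vectors is a multiple of their wedge product. So $\omega=f\,\Xi$ for a rational function $f$.

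The coefficient of $\varepsilon$ in $\omega$ is $f\Delta^n$. It lies in $(I^t)_{nt}$ and has degree zero in the last $m-n$ rows. Setting those rows to zero kills every maximal minor except $\Delta$, so $f\Delta^n\in K\Delta^t$. Hence $\omega\in K\Delta^k\Xi$.

Therefore $\dim M_\gamma=1$, so $r=1$ and $M\cong R/P$. ∎

## 5. The Ext modules

We now deduce the other results stated in the introduction of [S]. Put
$$c=mn-n^2+1,\qquad E=H^{mn}_{\mathfrak m}(R),\qquad\zeta=\Bigl[1\big/\textstyle\prod_{i,j} x_{ij}\Bigr]\in E.$$
This section uses two further classical facts: $\mathrm{SL}_n$ is linearly reductive, and $R^{\mathrm{SL}_n}$ is generated by the maximal minors (the first fundamental theorem of invariant theory).

**Corollary 5.** *Let $t\ge n$.*

(a) *The natural map $\operatorname{Ext}^c_R(R/I^t,R)\to H^c_I(R)$ is injective. There is a graded isomorphism $H^c_I(R)\cong E$, independent of $t$, that carries its image onto $(0:_EP_{t-n+1})$.*

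(b) *This submodule of $E$ is generated by the classes $f(\partial)\zeta$, where $f$ runs over the products of $t-n$ maximal minors.*

(c) *Suppose $m=n+1$, and let $\Delta_1,\dots,\Delta_m$ be the maximal minors. Then the image of $\operatorname{Ext}^m_R(R/I^t,R)$ in $H^m_I(R)$ is generated by the Čech classes*
$$\left[\frac{1}{\Delta_1^{\alpha_1+1}\cdots\Delta_m^{\alpha_m+1}}\right],\qquad\alpha\in\mathbb Z_{\ge0}^m,\quad|\alpha|=t-n.$$

For $m=n+1$, parts (b) and (c) are [S, Proposition 4.4 and Theorem 4.1], proved there by constructing an explicit map of complexes. The journal version of [S] also describes the Ext modules inside $E$ for all $m>n$.

*Proof.* The map $f\mapsto f(-\partial)\zeta$ is a linear bijection $R\to E$, under which multiplication by $x_{ij}$ on $E$ corresponds to $\partial_{ij}$ on $R$. Let $V_k$ be the span of the products of $k$ maximal minors. It is $G$-stable, and its elements have degree at most $k$ in $x_{11}$. Hence, for every $k\geq0$,
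$$P_{k+1}\cdot V_k(\partial)\zeta=0.\tag{7}$$
Since $\Delta\cdot\Delta(\partial)\zeta=\pm n!\,\zeta\neq0$, it follows that $\Delta\notin P_2$. So $\Delta\notin P_s$ for all $s\ge2$.

(a) The composite $I^{t+1}\subset I^t\xrightarrow{\ \Delta\ }I^{t+1}$ induces multiplication by $\Delta$ on $H^{n^2}_{\mathfrak m}(I^{t+1})\cong R/P_{k+2}$, which is a nonzero map. So the natural map $H^{n^2}_{\mathfrak m}(I^{t+1})\to H^{n^2}_{\mathfrak m}(I^t)$ is nonzero. It preserves degrees, so it takes a degree-zero generator to a degree-zero generator.

After the generators are rescaled one at a time, these maps become the projections $R/P_{k+2}\to R/P_{k+1}$. By local duality, the direct system of the modules $\operatorname{Ext}^c_R(R/I^t,R)$, $t\geq n$, is then the ascending chain of submodules $(0:_EP_{k+1})$. Its union is $E$, because $P_s\subset\mathfrak m^s$.

(b) By (6) and Matlis duality, $(0:_EP_{k+1})$ is generated by its component $T$ of total degree $-mn-nk$. By Lemma 3(a), all column degrees in $M_{nk}$ equal $k$. So all column degrees in $T$ equal $-m-k$. As $T$ is $G$-stable, it is killed by every $B_{ab}$ with $a\ne b$. Thus $\mathrm{SL}_n$ acts trivially on $T$. The first fundamental theorem and (7) now give
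$$T\subset(E_{-mn-nk})^{\mathrm{SL}_n}=V_k(\partial)\zeta\subset T.\tag{8}$$

(c) The graded $R$-automorphisms of $E$ are scalars, and $\mathrm{SL}_n$ has no nontrivial characters. So the isomorphism in (a) is $\mathrm{SL}_n$-equivariant. By (8), the image of the Ext module is generated by the $\mathrm{SL}_n$-invariants of $H^c_I(R)$ of degree $-mn-nk$.

When $m=n+1$ we have $c=m$, and $H^m_I(R)$ is a quotient of $R[1/(\Delta_1\cdots\Delta_m)]$. By reductivity and the first fundamental theorem, its invariants are spanned by the classes of Laurent monomials in the $\Delta_i$. Such a class is zero unless all exponents are negative. The remaining classes of degree $-mn-nk$ are exactly those listed. ∎
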